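\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\rrr}{\mathfrak r}
\newcommand{\qqq}{\mathfrak q}
\newcommand{\oB}{\overline{B}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\corr}{\operatorname{corr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Conjunctive forks from rare events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chv\'atal, Mat\'u\v{s} and Zw\'ol\v{s} characterized the ternary relations
that arise as patterns of conjunctive forks among finitely many events. A
short and elementary proof of their theorem is given. It uses events of small
probability, arranged so that three of them can occur together only when they
are meant to form a fork. Unwanted forks are then absent from the start, and
neither harmonic analysis nor a perturbation to destroy them is needed.
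\end{abstract}

\maketitle

\section{Motivation}

In Reichenbach's account of common causes \cite[Chapter 19]{Rei56}, events
$A,B,C$ in a probability space make up a \emph{conjunctive fork} $(A,B,C)$
when $0<P(B)<1$ and
\begin{gather}
P(AC|B)=P(A|B)\,P(C|B),\label{R1}\\
P(AC|\oB)=P(A|\oB)\,P(C|\oB),\label{R2}\\
P(A|B)>P(A|\oB),\qquad P(C|B)>P(C|\oB).\label{R3}
\end{gather}
Juxtaposition denotes intersection and a bar denotes the complement. We often
say `fork' for `conjunctive fork'.

Chv\'atal, Mat\'u\v{s} and Zw\'ol\v{s} \cite{CMZ} determined which patterns of
forks can occur in a finite family of events. Earlier, Chv\'atal and Wu
\cite{CW} had done the same for Reichenbach's causal betweenness. In both
papers most of the work goes into building events with a prescribed pattern,
and both constructions face the same question:
\begin{center}
\fbox{\emph{How does one keep unwanted triples out of the pattern?}}
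\end{center}
Both start from independent events of probability $1/2$ and adjust the
probabilities of triple intersections so that the unwanted equations fail. We
give a simpler answer for forks. The three events of a fork occur together
with positive probability, and rare events leave enough room to make this
probability zero wherever no fork is wanted.

\section{The main result}

The definitions in this section come from \cite{CMZ}. Events $A_i$ $(i\in N)$
\emph{fork-represent} a relation $\rrr\subseteq N^3$ if $\rrr$ consists of
exactly those $(i,j,k)$ for which $(A_i,A_j,A_k)$ is a fork. A
\emph{forkness} is a relation $\rrr\subseteq N^3$ such that, for all $i,j,k$,
\begin{align}
(i,j,i)\in\rrr&\;\Rightarrow\;(j,i,j)\in\rrr,\tag{F1}\label{F1}\\
(i,j,i),(j,k,j)\in\rrr&\;\Rightarrow\;(i,k,i)\in\rrr,\tag{F2}\label{F2}\\
(i,j,k)\in\rrr&\;\Rightarrow\;(k,j,i)\in\rrr,\tag{F3}\label{F3}\\
(i,j,k)\in\rrr&\;\Rightarrow\;(i,j,j),(j,k,k),(k,i,i)\in\rrr,\tag{F4}\label{F4}\\
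(i,j,k),(i,k,j)\in\rrr&\;\Rightarrow\;(j,k,j)\in\rrr.\tag{F5}\label{F5}
\end{align}
Let $V=\{i\in N:(i,i,i)\in\rrr\}$ and write $i\sim j$ for $(i,j,i)\in\rrr$. By
\eqref{F1} and \eqref{F2}, this is an equivalence on $V$; let $Q$ be the set
of its classes. The forkness is \emph{regular} if its triples stay in $\rrr$
when their entries are replaced by equivalent ones. Its \emph{quotient}
$\qqq\subseteq Q^3$ then consists of the triples $(I,J,K)$ with
$I\times J\times K\subseteq\rrr$. The quotient is \emph{solvable} if there are
positive numbers $x_{IJ}=x_{JI}$, one for each pair of distinct classes, with
\begin{equation}\label{system}
x_{IK}=x_{IJ}+x_{JK}\quad\text{whenever $(I,J,K)\in\qqq$ and $I,J,K$ are distinct.}
\end{equation}

\begin{thm}[Chv\'atal, Mat\'u\v{s} and Zw\'ol\v{s}]\label{main}
For a finite set $N$, the fork-representable relations on $N$ are precisely
the regular forknesses with solvable quotients.
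\end{thm}

Section~\ref{S:onlyif} shows that the conditions are necessary (the `only if'
part) and Section~\ref{S:if} that they are sufficient (the `if' part). The only
outside result used is the Cauchy--Schwarz inequality. Section~\ref{S:earlier}
compares the proof with earlier ones and records what it owes to them.

\section{Proof of the `only if' part}\label{S:onlyif}

\subsection{Forks in terms of correlations}
Call an event $A$ \emph{nontrivial} if $0<P(A)<1$. Put
$\cov(A,B)=P(AB)-P(A)P(B)$ and
\[
\corr(A,B)=\frac{\cov(A,B)}{\sqrt{\cov(A,A)\cov(B,B)}}
\]
when $A$ and $B$ are both nontrivial. Otherwise $\cov(A,B)=0$, and we put
$\corr(A,B)=0$. By the Cauchy--Schwarz inequality, $\corr(A,B)\le1$, and
\begin{equation}\label{CS}
\corr(A,B)=1\iff\text{$A,B$ are nontrivial and almost surely equal.}
\end{equation}
(In the case of equality, $\mathbf 1_A-P(A)$ is almost surely a positive
multiple of $\mathbf 1_B-P(B)$, and $A,B$ are the sets where these functions
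are positive.)

The following criterion serves both parts of the proof.

\begin{lem}\label{criterion}
A triple $(A,B,C)$ is a fork if and only if
\begin{itemize}
\item[(a)] $\corr(A,B)>0$, $\corr(B,C)>0$, and\\
$\corr(A,C)=\corr(A,B)\corr(B,C)$;
\item[(b)] $P(ABC)\,P(B)=P(AB)\,P(BC)$.
\end{itemize}
\end{lem}

\begin{proof}
Either side forces $B$ to be nontrivial, so assume that it is. Then (b) is a
restatement of \eqref{R1}. Write $b=P(B)$, $a_1=P(A|B)$, $a_0=P(A|\oB)$, and
define $c_1,c_0$ likewise for $C$. From $P(A)=ba_1+(1-b)a_0$ and
$P(C)=bc_1+(1-b)c_0$ we get
\[
\cov(A,B)=b(1-b)(a_1-a_0),\qquad \cov(B,C)=b(1-b)(c_1-c_0),
\]
so the inequalities in (a) are a restatement of \eqref{R3}. Now assume
\eqref{R1} and \eqref{R3}, and put $d=P(AC|\oB)-a_0c_0$. Then
\begin{align*}
\cov(A,C)&=ba_1c_1+(1-b)(a_0c_0+d)-P(A)P(C)\\
&=(1-b)d+b(1-b)(a_1-a_0)(c_1-c_0)\\
&=(1-b)d+\cov(A,B)\cov(B,C)/\cov(B,B).
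\end{align*}
Division by $\sqrt{\cov(A,A)\cov(C,C)}$ shows that the equation in (a) holds
exactly when $d=0$, which is \eqref{R2}.
\end{proof}

Taking $C=B$ and $C=A$, we find that
\begin{align}
(A,B,B)\text{ is a fork}&\iff\corr(A,B)>0,\label{ABB}\\
(A,B,A)\text{ is a fork}&\iff\corr(A,B)=1.\label{ABA}
\end{align}
Indeed, in each line the right side is what (a) reduces to. Condition (b) is
an identity in the first line, and it follows from (a) by \eqref{CS} in the
second.

\subsection{The proof}
Let events $A_i$ fork-represent $\rrr$ and write $\rho_{ij}=\corr(A_i,A_j)$.
By \eqref{ABA} and \eqref{CS}, $(i,j,i)\in\rrr$ means that $A_i$ and $A_j$ are
nontrivial and almost surely equal. This gives \eqref{F1}, \eqref{F2} and
regularity. The definition of a fork is symmetric in $A$ and $C$, which gives
\eqref{F3}. If $(i,j,k)\in\rrr$, then $\rho_{ij},\rho_{jk},\rho_{ki}$ are
positive by (a), and \eqref{ABB} gives \eqref{F4}. If $(i,k,j)\in\rrr$ as well,
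then $\rho_{ij}=\rho_{ik}\rho_{kj}=\rho_{ij}\rho_{jk}^2$, so $\rho_{jk}=1$, and
\eqref{ABA} gives \eqref{F5}.

For distinct classes $I$ and $J$, the value $\rho_{ij}$ is the same for all
$i\in I$ and $j\in J$, and it is less than $1$. Set $x_{IJ}=-\ln\rho_{ij}$ if
this value is positive, and $x_{IJ}=1$ otherwise. These numbers are positive,
and (a) shows that they satisfy \eqref{system}.\qed

\section{Proof of the `if' part}\label{S:if}

\subsection{The idea of the proof}
A solution of \eqref{system} tells us which correlations to choose in order to
satisfy (a). Condition (b) then dictates the probability of the triple
intersection in each wanted fork. All remaining triple intersections get
probability zero. If the events are rare, these values fit into one Venn
diagram, which we fill in from the inside out.

\subsection{Filling in a Venn diagram}

\begin{lem}\label{venn}
Let $\Omega$ consist of the subsets of size at most three of an $n$-element
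set $Q$, where $n\ge1$, and let $A_I=\{S\in\Omega:I\in S\}$ for $I\in Q$.
Suppose that $m\colon\Omega\to[0,\infty)$ satisfies $m(\emptyset)=1$ and
\[
m(S\cup\{I\})\le m(S)/n\qquad\text{whenever $|S|\le2$ and $I\notin S$.}
\]
Then some probability measure $P$ on $\Omega$ has
$P\bigl(\bigcap_{I\in S}A_I\bigr)=m(S)$ for all $S\in\Omega$.
\end{lem}

\begin{proof}
Give the points $S$ of $\Omega$ weights $w(S)$, in order of decreasing size, so
that $\sum_{T\supseteq S}w(T)=m(S)$. The total weight is $m(\emptyset)=1$, and
we only have to check that $w\ge0$. If $|S|=3$, then $w(S)=m(S)\ge0$. If
$|S|\le2$, then each proper superset of $S$ has nonnegative weight by
induction and contains one of the sets $S\cup\{I\}$ with $I\notin S$. Hence
\[
w(S)\ge m(S)-\sum_{I\notin S}m(S\cup\{I\})\ge0.\qedhere
\]
\end{proof}

\subsection{The proof}
Let $\rrr$ be a regular forkness on a finite set, with solvable quotient
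$\qqq$. Two applications of \eqref{F4} show that $\rrr\subseteq V^3$. So, by
regularity, $\rrr$ is the union of the sets $I\times J\times K$ with
$(I,J,K)\in\qqq$. It is therefore enough to fork-represent $\qqq$ by events
$A_I$: we can then take $A_i=A_I$ for $i\in I$ and $A_i=\emptyset$ for
$i\notin V$, since the empty event is in no fork. We may assume that
$n=|Q|\ge1$. Note that $\qqq$ inherits \eqref{F3} and \eqref{F4}, and that
$(I,J,I)\in\qqq$ exactly when $I=J$.

\smallskip
\emph{The construction.}
Put $p=1/(4n)$ and scale a positive solution of \eqref{system} so that every
$x_{IJ}$ is at least $1$. For distinct $I,J$, let
\[
\rho_{IJ}=\begin{cases}p^{\,x_{IJ}}&\text{if }(I,J,J)\in\qqq,\\
0&\text{otherwise.}\end{cases}
\]
Then $0\le\rho_{IJ}\le p$, and $\rho_{IJ}=\rho_{JI}$ by \eqref{F4}. Call a
triple $(I,J,K)$ of distinct classes \emph{tight} if
$\rho_{IK}=\rho_{IJ}\rho_{JK}>0$. By \eqref{F4} and \eqref{system},
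\begin{equation}\label{tight}
\text{every triple of distinct classes in $\qqq$ is tight.}
\end{equation}
In a tight triple $(I,J,K)$, the number $\rho_{IK}$ is strictly smaller than
both $\rho_{IJ}$ and $\rho_{JK}$, and so
\begin{equation}\label{middle}
\text{all tight orderings of three classes have the same middle entry.}
\end{equation}
Writing sets without braces, define $m(\emptyset)=1$, $m(I)=p$,
\begin{align*}
m(IJ)&=p^2+p(1-p)\rho_{IJ},\\
m(IJK)&=\begin{cases}m(IJ)\,m(JK)/p&\text{if }(I,J,K)\in\qqq,\\
0&\text{if no ordering of $I,J,K$ is in $\qqq$.}\end{cases}
\end{align*}
The last definition is unambiguous by \eqref{tight} and \eqref{middle}. We
have $p^2\le m(IJ)\le2p^2$ and $0\le m(IJK)\le4p^3$, so adding an element to a
set multiplies $m$ by at most $4p=1/n$. Lemma~\ref{venn} now provides events
$A_I$ whose intersections have the probabilities $m$. In particular,
$P(A_I)=p$ and $\corr(A_I,A_J)=\rho_{IJ}<1$ for $I\ne J$.

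\smallskip
\emph{Triples with a repeated entry.}
By \eqref{ABA}, $(A_I,A_J,A_I)$ is a fork exactly when $I=J$, that is, when
$(I,J,I)\in\qqq$. For $I\ne J$, by \eqref{ABB}, $(A_I,A_J,A_J)$ is a fork
exactly when $\rho_{IJ}>0$, that is, when $(I,J,J)\in\qqq$. Reversal takes care
of $(J,J,I)$.

\smallskip
\emph{Triples with distinct entries.}
If $(I,J,K)\in\qqq$, then $(A_I,A_J,A_K)$ satisfies (a) by \eqref{tight} and
(b) by the definition of $m(IJK)$, so it is a fork. Conversely, let
$(A_I,A_J,A_K)$ be a fork. By (a), the triple $(I,J,K)$ is tight. By (b), we
have $m(IJK)>0$, so some ordering of $I,J,K$ is in $\qqq$. By \eqref{tight}
and \eqref{middle}, this ordering has $J$ in the middle, and so
$(I,J,K)\in\qqq$ by \eqref{F3}.\qed

\section{Earlier constructions}\label{S:earlier}

The proof of the `if' part in \cite{CMZ} adds characters of $\mathbb Z_2^n$ to
the uniform measure on $2^n$ points. One small parameter controls the pairs. A
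second one is attached to an exceptional family of triples, in order to
destroy accidental forks. The probabilities of intersections are recovered
from character sums, and the pattern is then checked in six cases, the last of
which splits in two.

The proof above needs no characters, no exceptional family and no second
parameter. The probabilities of intersections are prescribed directly, and
unwanted forks are excluded by the single observation that (b) forces
$m(IJK)>0$. This shortcut depends on leaving the value $1/2$. If $A,B,C$ have
probability $1/2$ and positive covariances, then $P(AB)+P(BC)>P(B)$, so
$P(ABC)$ cannot be zero.

Several ingredients are borrowed. The product rule in (a) goes back to
Reichenbach \cite[p.~160]{Rei56}, and the computation in Lemma~\ref{criterion}
is the law of total covariance. The passage from correlations to
\eqref{system} by logarithms, and back by powers of a small number, is from
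\cite{CMZ}. Section~\ref{S:onlyif} is essentially the argument given there,
shortened by stating the criterion as an equivalence. Prescribing pair and
triple probabilities, and then assigning weights in order of decreasing size,
is the method of Chv\'atal and Wu \cite{CW}, who apply it near the uniform
measure. Setting all higher intersection probabilities to zero, as in
Lemma~\ref{venn}, is also a known device; see \cite[Section~4.3]{WB}. The
contribution of this note is to use rare events, so that the unwanted triples
can be given probability zero too.

\section{Concluding remarks}

1. The proof yields a normal form. Every fork-representable relation with $n$
classes is represented by events such that no four from distinct classes
intersect, and three from distinct classes occur together with positive
probability only if they form a fork in some order. If $t$ three-element sets
of classes carry a triple of $\qqq$, then at most $1+n+\binom n2+t$ points have
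positive probability.

2. Mat\'u\v{s} \cite{Mat18} later studied conditional independences among
events together with the signs of their covariances, with consequences for
patterns of forks. Only the abstract of that paper was available to the
present author, so the comparison in Section~\ref{S:earlier} does not cover its
proofs.

\end{document}
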